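\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,theorem}

\title{\bf The cohomology ring of free loop spaces\\ beyond Anick's range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
{\theorembodyfont{\rmfamily}
\newtheorem{defin}[theor]{Definition}
\newtheorem{rem}[theor]{Remark}
\newtheorem{propriete}[theor]{Property}}

\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\pfof}[1]{\noindent{\bf Proof of #1.}\ }
\newcommand{\QED}{\hfill$\square$\medskip}
\newcommand{\T}{\mathrm{T}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
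\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\sgn}{\mathrm{sgn}}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a finite $r$-connected CW-complex, $p$ an odd prime and $\Bbbk$ a
commutative ring containing $\frac1{(p-1)!}$. Menichi computed the algebra
$H^*(X^{S^1};\Bbbk)$ from the Hopf algebra of chains on $\Omega X$. Using
Anick's Lie model, he showed that it is the Hochschild homology of a commutative
algebra when $\dim X\le rp$. We find the optimal bound in Anick's theorem and in
Menichi's: it is $2p-2$ for $r=1$, $(r+1)p$ for odd $r\ge3$, and $rp$ for even
$r$. More generally, up to dimension $(2p-2)r$, a Lie model exists if and only if
the reduced powers $P^k$ vanish on the classes of degree $2k+1$, at every prime
that has not been inverted.
\end{abstract}

\section{Introduction}

Fix a simply connected finite CW-complex $X$ and a commutative ring $\Bbbk$.
This paper is about the cup product in $H^*(X^{S^1};\Bbbk)$.

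Goodwillie~\cite{Goodwillie} and Burghelea and Fiedorowicz~\cite{BuFi} identified
this module with the Hochschild cohomology of the chain algebra $S_*(\Omega X)$.
Menichi~\cite[Theorems 3.1 and 4.6]{Menichi} proved that the identification is
multiplicative. He also proved that $S_*(\Omega X)$ can be replaced by a free
chain algebra whose diagonal is known only up to homotopy. Other models of the
ring are due to Ndombol and Thomas~\cite{NT} and to Chataur and Thomas~\cite{CT}.

In all these models the product involves higher homotopies. They disappear when
the free chain algebra, with its diagonal, is the enveloping algebra of a
differential graded Lie algebra $L$. We then call $L$ a \emph{Lie model} of $X$.
In that case Menichi's theorem becomes an isomorphism of algebras
\begin{equation}\label{main}
H^*(X^{S^1};\Bbbk)\cong HH_*(A\otimes\Bbbk),
\end{equation}
where $A$ is the commutative algebra of Chevalley--Eilenberg cochains on $L$ and
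the right side has the shuffle product. This is the form that the answer takes
over $\mathbb Q$~\cite{SV}.

Suppose that $X$ is $r$-connected and that $(p-1)!$ is invertible.
Anick~\cite[Theorem 5.6]{Anick} constructed a Lie model when $\dim X\le rp$, and
(\ref{main}) follows in that range~\cite[Theorem 8.4]{Menichi}.
Scott~\cite{Scott} gave another proof of Anick's theorem under the same
hypothesis. As far as we know, the bound $rp$ has not been improved.

Our main result (Theorems~\ref{loops} and~\ref{sharp}) gives the optimal bound.
For an odd prime $p$, put
\[
N(r,p)=\begin{cases}
2p-2&\text{if $r=1$,}\\
rp&\text{if $r$ is even,}\\
(r+1)p&\text{if $r$ is odd and $r\ge3$.}
\end{cases}
\]
\begin{itemize}
\item If $\dim X\le N(r,p)$, then $X$ has a Lie model and (\ref{main}) holds,
compatibly with Bocksteins. For every $r$ and $p$, both conclusions can fail in
dimension $N(r,p)+1$.
\item If $r=1$ and $H_2(X;\Z)$ has no $p$-torsion, the same is true with $2p-1$
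in place of $2p-2$.
\end{itemize}
So for simply connected complexes the bound $p$ of~\cite{Menichi} is nearly
doubled.

For every $r$ we can go further, because we identify the obstruction
(Theorem~\ref{criterion}). If $\dim X\le(2p-2)r$, then $X$ has a Lie model if and
only if
\[
P^k:H^{2k+1}(X;\F_\ell)\longrightarrow H^{2k\ell+1}(X;\F_\ell)
\]
is zero for all $k$ and all primes $\ell$ that have not been inverted.

The proofs of Anick and Scott use only that the diagonal is coassociative and
cocommutative up to homotopy. We use the whole $E_\infty$-structure of the chains
on $X$. Related uses of this structure are Young's study of the
$E_2$-case~\cite{Young} and Flynn-Connolly's obstructions to strict
commutativity~\cite{FC}.

In section~\ref{operadic}, we encode the diagonal in a resolution of the
commutative operad. In section~\ref{steenrod}, we show that when the operations
$P^k$ above vanish, the Steenrod diagonal at a prime $\ell$ can be made zero in
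$\ell-2$ consecutive degrees. In section~\ref{lie}, we simplify the diagonal one
wordlength at a time. Each wordlength after $p$ uses up one of these degrees,
which explains the number $2p-2$. Section~\ref{free} gives the application to
free loops, and section~\ref{examples} the counterexamples.

We do not treat $p=2$, and we do not claim that (\ref{main}) is natural in $X$.
The range $(2p-2)r$ of the criterion is optimal for $r=1$. We do not know whether
it is optimal for $r\ge2$.

\section{Algebraic preliminaries and notation}\label{prelim}

Throughout, $p$ is an odd prime and the ground ring $R$ is a subring of
$\mathbb Q$ whose smallest non-invertible prime is $p$. Any commutative ring
containing $\frac1{(p-1)!}$ is an algebra over such a ring, namely
$\Z[\frac1{(p-1)!}]$. The letter $\ell$ always denotes a prime that is not
invertible in $R$, so that $\ell\ge p$.

As in~\cite{Menichi}, we write DGA and CDGA for differential graded algebra and
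commutative DGA, and HAH for Hopf algebra up to homotopy. The Hochschild complex
of an augmented DGA $A$ is $\C(A)=A\otimes\T(s\overline A)$. Its homology is
$HH_*(A)$, and the cohomology of its dual is $HH^*(A)$. If $A$ is a CDGA, the
shuffle product makes $\C(A)$ a CDGA.

Let $V$ be a free graded module in positive degrees. The \emph{shuffle diagonal}
of the tensor algebra $\T V$ is the one for which $V$ is primitive. Since
$\frac12\in R$, its primitives form the free Lie algebra $\mathbb LV$, and
$U\mathbb LV=\T V$.

Two DGA morphisms $f,g$ are \emph{homotopic} if $f-g=dh+hd$ for some $h$ with
$h(xy)=h(x)g(y)+(-1)^{|x|}f(x)h(y)$. A \emph{diagonal} on a DGA $K$ is a counital
DGA morphism $K\to K\otimes K$. A \emph{HAH morphism} is a DGA morphism that
commutes with the diagonals up to homotopy.

\begin{defin}
A \emph{HAH model} of $X$ is a free chain algebra $(\T V,D)$, with $V$ of finite
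type, together with a diagonal and a HAH quasi-isomorphism to $S_*(\Omega X)$. A
\emph{Lie model} of $X$ is a differential graded Lie algebra $(\mathbb LV,D)$ such
that $(\T V,D)$, with the shuffle diagonal, is a HAH model of $X$.
\end{defin}

We use without comment the following consequences of the lifting lemma for free
chain algebras~\cite[Property 4.5]{Menichi}. The diagonal of a HAH model is
coassociative and cocommutative up to homotopy. Any two HAH models of $X$ are
related by a HAH quasi-isomorphism. In the definition, $S_*(\Omega X)$ may be
replaced by anything connected to it by HAH quasi-isomorphisms.

Our operads are operads of complexes with nothing in arity $0$ and only the
multiples of the identity in arity $1$. We therefore record only the arities
$n\ge2$. They form a model category in which weak equivalences are
quasi-isomorphisms and fibrations are surjections; see~\cite{BM}
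and~\cite[Part 1]{Fresse2}. No cofibrancy assumption is needed here, because trees
with labelled leaves have no automorphisms.

A \emph{quasi-free} operad $\cO$ is free, as a graded operad, on generators $M(n)$
that are $R$-free and bounded below. We write $\cO^+(n)$ for the decomposable
part, spanned by the trees with at least two vertices. On generators the
differential is $\partial=\partial_1+\theta$, where $\partial_1$ preserves $M(n)$
and $\theta$ takes values in $\cO^+(n)$. If each $M(n)$ is free over
$R[\Sigma_n]$, then $\cO$ is cofibrant and each $\cO(n)$ is free over
$R[\Sigma_n]$. Filtering by the number of vertices gives the following.

\begin{propriete}\label{trees}
If a morphism of quasi-free operads is a quasi-isomorphism on the generators of
arity less than $n$, then it is one on the decomposables of arity $n$. If it is a
quasi-isomorphism on all generators, then it is a quasi-isomorphism.
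\end{propriete}

\section{From the chains on a space to its HAH models}\label{operadic}

Let $(V,d)$ be a complex in positive degrees, and let
$\cE_V(n)=\Hom(V,V^{\otimes n})$ be its coendomorphism operad. Consider a
differential $D$ on $\T V$ with linear part $d$, and a diagonal $\Delta$ on
$(\T V,D)$. For $v\in V$, write
\[
Dv=dv+\sum_{n\ge2}m_n(v),\qquad
\Delta v=v\otimes1+1\otimes v+\sum_{a,b\ge1}m_{a,b}(v),
\]
with $m_n(v)\in V^{\otimes n}$ and $m_{a,b}(v)\in V^{\otimes a}\otimes V^{\otimes b}$.

The components of the equations $D^2=0$ and $\Delta D=D\Delta$ are universal
formulas for the boundaries of $m_n$ and $m_{a,b}$ in $\cE_V$. These formulas
define a quasi-free operad $\cP$. It is generated freely by elements $m_n$ of
degree $-1$ and $m_{a,b}$ of degree $0$. The pairs $(D,\Delta)$ are exactly the
morphisms $\cP\to\cE_V$. The linear part of the differential is
\[
\partial_1m_n=0,\qquad \partial_1m_{a,b}=\delta_{a,b}\,m_{a+b},
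\]
where $\delta_{a,b}\in\Z[\Sigma_{a+b}]$ is the $(a,b)$-component of the shuffle
diagonal. For degree reasons, every term of $\theta m_{a,b}$ involves some
$m_{a',b'}$.

The cokernel of $\partial_1$ on the module generated by $m_n$ is the dual
$\Lie(n)^\vee$ of the Lie operad~\cite{Reutenauer}. Killing all $m_{a,b}$ and
$\delta_{a,b}m_{a+b}$ gives the quasi-free operad $\cC_\infty$ generated by the
$\Lie(n)^\vee$ in degree $-1$. Let $\cS$ be the desuspension of the commutative
operad, so that $\cS(n)$ is the sign representation in degree $1-n$. The
commutative operad is Koszul over any ring~\cite{Fresse1}. Hence the map
$\cC_\infty\to\cS$, which sends $m_2$ to a generator, is a quasi-isomorphism.

\begin{lem}\label{resolution}
There is a quasi-free operad $\cO\supset\cP$ with generators
$M(n)=\bigoplus_{j\ge0}M_j(n)$ such that:
\begin{itemize}
\item[i)] $M_j(n)$ is a finitely generated free $R[\Sigma_n]$-module in degree
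$j-1$. The element $m_n$ is a basis of $M_0(n)$, and the $m_{a,b}$ with $a+b=n$
form a basis of $M_1(n)$.
\item[ii)] $(M(n),\partial_1)$ is a resolution of $\Lie(n)^\vee$.
\item[iii)] The map $\cP\to\cC_\infty$ extends to a quasi-isomorphism
$\pi:\cO\to\cC_\infty$ that kills $M_j(n)$ for $j\ge1$.
\end{itemize}
\end{lem}

We call $j$ the \emph{level} of $M_j(n)$.\medskip

\pf Suppose that the generators of arity less than $n$ have been constructed.
Extend $M_1(n)\to M_0(n)$ to a free resolution of $\Lie(n)^\vee$. By
Property~\ref{trees}, the surjection $\pi:\cO^+(n)\to\cC^+_\infty(n)$ has acyclic
kernel.

We need $\theta$ on $M(n)$ with $\partial\theta+\theta\partial_1=0$ and
$\pi\theta=\partial\pi$. In levels $0$ and $1$ it is given by $\cP$. For a basis
element $g$ of level $j\ge2$, the element $\theta\partial_1g$ is by induction a
cycle in $\ker\pi$. So we can choose $\theta g\in\ker\pi$ with boundary
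$-\theta\partial_1g$. Finally, $\pi$ is a quasi-isomorphism by
Property~\ref{trees}.\QED

In particular, $\cO(\ell)$ is a free resolution of the sign representation $\sgn$
of $\Sigma_\ell$, placed in degree $1-\ell$. Let $F$ be any such resolution. The
space
\[
H_0(F\otimes_{\Sigma_\ell}\F_\ell)=H_{\ell-1}(\Sigma_\ell;\sgn\otimes\F_\ell)
\]
has dimension one. Choose $\eta\in F_0$ representing a generator. For an
equivariant chain map $f:F\to\cE_V(\ell)$ and a cocycle $x:V_{2k}\to\F_\ell$, put
\[
\xi_f(x)=[x^{\otimes\ell}\circ f(\eta)]\in H^{2k\ell}(V;\F_\ell).
\]
This class depends on $f$ only through its equivariant homotopy class.

Now let $X$ be a finite $r$-connected complex, $r\ge1$. Let $V$ be the direct sum
of minimal free resolutions of the modules $\widetilde H_{i+1}(X;R)$, each placed
in degrees $i$ and $i+1$. Then $V$ has finite rank, lives in degrees $r$ to
$\dim X-1$, and satisfies $H^i(V;\F_\ell)=\widetilde H^{i+1}(X;\F_\ell)$. This
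section is devoted to the following statement.

\begin{theor}\label{structure}
There is a homotopy class of morphisms $\rho:\cO\to\cE_V$ such that, for every
$\rho$ in this class:
\begin{itemize}
\item[i)] the restriction of $\rho$ to $\cP$ makes $\T V$ a HAH model of $X$;
\item[ii)] on $H^{2k+1}(X;\F_\ell)$, the operation $\xi_{\rho(\ell)}$ is a
non-zero multiple of $P^k$.
\end{itemize}
\end{theor}

\begin{lem}\label{cylinder}
Let $W$ be a complex in positive degrees. Homotopic morphisms $\cP\to\cE_W$ give
structures on $\T W$ that are related by a HAH isomorphism.
\end{lem}

\pf We use an explicit cylinder, in the spirit of~\cite{Fresse2}. Take two copies
of the generators of $\cP$, describing $(D,\Delta)$ and $(D',\Delta')$. Add
generators $f_n$ of degree $0$, for $n\ge2$, and $h_{a,b}$ of degree $1$, for
$a,b\ge1$. Their differentials are the universal formulas saying that
$f=1+\sum f_n$ is a DGA morphism $(\T W,D)\to(\T W,D')$, and that
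$h=\sum h_{a,b}$ is a homotopy between $\Delta'f$ and $(f\otimes f)\Delta$.

Call the resulting quasi-free operad $\mathcal Z$. Up to signs,
\[
\partial_1f_n=m'_n-m_n,\qquad
\partial_1h_{a,b}=m'_{a,b}-m_{a,b}\pm\delta_{a,b}f_{a+b}.
\]
Thus $\cP\sqcup\cP\to\mathcal Z$ is a cofibration. The map $\mathcal Z\to\cP$ that
identifies the two copies and kills $f_n$ and $h_{a,b}$ is a quasi-isomorphism, by
Property~\ref{trees}. So $\mathcal Z$ is a cylinder for $\cP$. Since $\cP$ is
cofibrant and $\cE_W$ is fibrant, two homotopic morphisms extend to $\mathcal Z$.
This provides $f$ and $h$, and $f$ is invertible because its linear part is the
identity.\QED

\pfof{Theorem~\ref{structure}}
Let $Z$ be a $1$-reduced simplicial set weakly equivalent to $X$, and let $W$ be
the desuspension of its reduced normalized chains. The surjection operad $\cX$
acts on these chains~\cite{MS,BF}, so the aritywise tensor product $\cS\otimes\cX$
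maps to $\cE_W$.

Adams' cobar construction $(\T W,D)$ carries Baues' diagonal~\cite{Baues}. Up to
signs, $m_2$ is given by the surjection $(1,2)$ and $m_{a,1}$ by
$(a+1,1,a+1,2,\dots,a,a+1)$. The other components vanish. The identities between
these operations are the brace relations, which hold in $\cX$ itself~\cite{MS,BF}.
So this structure comes from a morphism $\cP\to\cS\otimes\cX$. By Franz's
theorem~\cite[Corollary 1.2]{Franz}, Szczarba's map from $\T W$ to the chains on
the Kan loop group of $Z$ is a quasi-isomorphism of differential graded
bialgebras.

The inclusion $\cP\to\cO$ is a cofibration, and $\cS\otimes\cX\to\cS$ is an acyclic
fibration. With a suitable choice of the generator of $\cS(2)$, the two maps
$\cP\to\cS$ agree. Hence our morphism extends to $\cO\to\cS\otimes\cX$, and we get
$\rho_Z:\cO\to\cE_W$.

Since $R$ is a principal ideal domain, $V$ is a direct summand of $W$ with
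contractible complement. Let $i$ and $q$ be the inclusion and the projection. Then
$\iota(\varphi)=i^{\otimes n}\varphi q$ defines a quasi-isomorphism of operads
$\iota:\cE_V\to\cE_W$. So there is a unique homotopy class of $\rho$ with
$\iota\rho$ homotopic to $\rho_Z$.

For the structures given by $\rho$ and $\iota\rho$, the inclusion $\T V\to\T W$ is
a quasi-isomorphism that commutes with the diagonals. Together with
Lemma~\ref{cylinder} and Franz's theorem, this proves i).

The map $\rho_Z(\ell)$ is the desuspension of an equivariant approximation to the
$\ell$-fold diagonal of $Z$. On a class of degree $2k+1$, the operation $P^k$ is
by definition a non-zero multiple of the one attached to the generator of
$H_{\ell-1}(\Z/\ell;\F_\ell)$~\cite{May}. This generator maps to a generator of
$H_{\ell-1}(\Sigma_\ell;\sgn\otimes\F_\ell)$. Since $\iota\rho(\ell)$ and
$\rho_Z(\ell)$ are equivariantly homotopic, ii) follows.\QED

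We shall move $\rho$ within its homotopy class by means of the next lemma.

\begin{lem}\label{move}
Let $\rho:\cO\to\cE$ be a morphism of operads and $h:M(n)\to\cE(n)$ an equivariant
map of degree $1$. Then $\rho$ is homotopic to a morphism equal to $\rho$ on $M(m)$
for $m<n$, and to $\rho+dh+h\partial_1$ on $M(n)$.
\end{lem}

\pf Choose a path object, given by $\kappa:\cE\to\cE^I$ and a surjection
$(e_0,e_1):\cE^I\to\cE\times\cE$. Lift $(0,h)$ to an equivariant map
$\tilde h:M(n)\to\cE^I(n)$. Define $\Gamma=\kappa\rho$ on $M(m)$ for $m<n$, and
$\Gamma=\kappa\rho+d\tilde h+\tilde h\partial_1$ on $M(n)$. This is a morphism on
the suboperad generated in arities at most $n$, and $e_0\Gamma=\rho$ there. As
$e_0$ is an acyclic fibration, $\Gamma$ extends to $\cO$ with $e_0\Gamma=\rho$.
Take $e_1\Gamma$.\QED

\section{A gap in the Steenrod diagonal}\label{steenrod}

In this section the ground ring is $\Z_{(\ell)}$, and $G=\Sigma_\ell$. We fix a
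resolution $F$ of $\sgn$, placed in degree $1-\ell$, by finitely generated free
$\Z_{(\ell)}[G]$-modules.

\begin{theor}\label{gap}
Let $V$ be a free complex of finite rank and $f:F\to\cE_V(\ell)$ an equivariant
chain map with $\xi_f=0$.
\begin{itemize}
\item[i)] The map $f$ is equivariantly homotopic to a map that vanishes on $F_e$
for $0\le e\le\ell-3$.
\item[ii)] If moreover $V$ lives in degrees $1$ to $2\ell-2$ and $H_1(V)$ is
torsion-free, the same holds for $0\le e\le\ell-2$.
\end{itemize}
\end{theor}

\pf Splitting off a contractible summand of $V$ changes $\cE_V(\ell)$ by an
equivariant quasi-isomorphism. So we may assume that the differential of $V$ is
divisible by $\ell$. The differential of $E=\cE_V(\ell)$ is then $d=\ell d'$, with
$d'$ equivariant and $d'd'=0$.

Write $f_e:F_e\to E_e$ for the components of $f$, so that $f_e\partial=df_{e+1}$.
All maps below are equivariant. We call $a:F_e\to E_m$ \emph{closed} if
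$a\partial=0$, and \emph{exact} if it has the form $b\partial$. To \emph{subtract}
a map $b:F_{e-1}\to E_e$ means to replace $f_e$ by $f_e-b\partial$ and $f_{e-1}$ by
$f_{e-1}-db$. This does not change the homotopy class of $f$.\smallskip

\emph{Step 1: closed maps.} Choose a homogeneous basis of $V$. As a $G$-module,
$V^{\otimes\ell}$ is the sum of the lines spanned by $w^{\otimes\ell}$, for $w$ in
the basis, and of modules induced from proper Young subgroups. The latter are
projective, because these subgroups have order prime to $\ell$. The line of
$w^{\otimes\ell}$ is trivial if $|w|$ is even, and is $\sgn$ if $|w|$ is odd.

The cohomology of $\Hom_G(F,-)$ in degree $e$ is $\Ext_G^{e+\ell-1}(\sgn,-)$. For
$i>0$, the classical computation of the cohomology of $\Sigma_\ell$ gives
\begin{align*}
\Ext^i_G(\sgn,\Z_{(\ell)})&=\Z/\ell&&\text{if }i\equiv\ell-1\pmod{2\ell-2},\\
\Ext^i_G(\sgn,\sgn)&=\Z/\ell&&\text{if }i\equiv0\pmod{2\ell-2},
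\end{align*}
and these groups vanish otherwise. Therefore:
\begin{itemize}
\item[(a)] For $1\le e\le\ell-2$, every closed map on $F_e$ is exact.
\item[(b)] A closed map on $F_{\ell-1}$ is exact modulo its components on the
lines $w^{\otimes\ell}$ with $|w|$ odd.
\item[(c)] If $f_0$ is closed, then it is exact.
\end{itemize}
To see (c), note that the class of $f_0$ has one component for each $w$ of even
degree. That component lies in a group killed by $\ell$, so it is detected by
reduction modulo $\ell$. Its reduction is determined by $\xi_f(w^*)$, where $w^*$
is the dual basis element modulo $\ell$. This is zero by hypothesis.\smallskip

\emph{Step 2: descent.} Suppose that $f_e$ is closed for some $e$ with
$0\le e\le\ell-2$. By (a) or (c), a subtraction makes $f_e=0$. Then
$f_{e-1}\partial=df_e=0$, so $f_{e-1}$ is closed. Repeating this, we make
$f_e,\dots,f_0$ all zero. It remains to make $f_{\ell-3}$ closed in case i), and
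$f_{\ell-2}$ closed in case ii).\smallskip

\emph{Step 3: starting the descent.} Sum a non-equivariant contraction over $G$
and divide by $(\ell-1)!$. This gives an equivariant map $s$ of degree $1$ on $F$
with $\partial s+s\partial=\ell$ in degrees greater than $1-\ell$.

For $e\ge0$, put $g=d'f_{e+1}$. Then $f_e\partial=\ell g$, so $g$ is closed, and
hence $(gs)\partial=\ell g$. We obtain
\begin{equation}\label{split}
f_e=a+gs,\qquad\text{with $a$ closed and }d(gs)=0.
\end{equation}

Take $e=\ell-2$. By (a), a subtraction removes $a$. Then $df_{\ell-2}=0$, which
means that $f_{\ell-3}$ is closed. This proves i).

For ii), take $e=\ell-1$ in (\ref{split}). By (b), after a subtraction, $a$ has
only components on lines $w^{\otimes\ell}$ with $|w|$ odd. Such a component is
defined on the part of $V$ of degree $\ell|w|-(\ell-1)$. As $V$ lives in degrees
at most $2\ell-2$, this forces $|w|=1$. So $a$ takes values in
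$\Hom(V_1,V_1^{\otimes\ell})$.

The differential of $V$ vanishes on $V_1$. It also vanishes on $V_2$, because it is
divisible by $\ell$ and $H_1(V)$ is torsion-free. Hence $da=0$. It follows that
$df_{\ell-1}=0$, so $f_{\ell-2}$ is closed.\QED

\section{Lie models}\label{lie}

We return to the ground ring $R$ and prove the following two theorems.

\begin{theor}\label{criterion}
Let $X$ be a finite $r$-connected CW-complex, $r\ge1$, of dimension at most
$(2p-2)r$. Then $X$ has a Lie model over $R$ if and only if
\[
(*)\qquad P^k=0\ \text{ on }H^{2k+1}(X;\F_\ell)\ \text{ for all $k$ and all $\ell$
not invertible in $R$.}
\]
Condition $(*)$ is necessary in every dimension.
\end{theor}

\begin{theor}\label{torsionfree}
Let $X$ be a finite simply connected CW-complex of dimension at most $2p-1$. If
$H_2(X;\Z)$ has no $p$-torsion, then $X$ has a Lie model over $R$.
\end{theor}

Let $V$ and $\rho$ be as in Theorem~\ref{structure}. We say that $\rho$ is
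\emph{$(c,n)$-reduced} if it vanishes on $M_j(m)$ whenever $j\ge1$, $m<n$ and
$j+m\le c$. Every $\rho$ is $(c,2)$-reduced.

\begin{lem}\label{count}
If $\rho$ is $(c,n)$-reduced, then it vanishes on $\cO^+(n)$ in degrees $0$ to
$c-n-1$.
\end{lem}

\pf Consider a tree of arity $n$ and degree $e\ge0$ with $t\ge2$ vertices. The
levels of its vertices add up to $e+t$. So some vertex has a level $j$ with
$1\le j\le e+t$. Its arity $m$ is at most $n-t+1$. Hence $m<n$ and
$j+m\le e+n+1\le c$.\QED

\begin{lem}\label{step}
Let $\rho$ be $(c,n)$-reduced. For each $\ell$ dividing $n$, assume that $n=\ell$
and that $\rho(\ell)\otimes\Z_{(\ell)}$ is equivariantly homotopic to a map
vanishing in degrees $0$ to $c-n-1$. Then $\rho$ is homotopic to a
$(c,n+1)$-reduced morphism.
\end{lem}

\pf By Lemma~\ref{move}, it is enough to find an equivariant $h$ of degree $1$ with
\begin{equation}\label{solve}
\rho+dh+h\partial_1=0\quad\text{on $M_j(n)$ for }1\le j\le c-n.
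\end{equation}
This is a linear system over $R$, and the modules involved are finitely generated.
So it suffices to solve it after localizing at each $\ell$.

Suppose first that $\ell$ does not divide $n$. The Dynkin idempotent shows that
$\Lie(n)$, and therefore its dual, is projective over $\Z_{(\ell)}[\Sigma_n]$. So
there is an equivariant $s$ with $\partial_1s+s\partial_1=1$ in levels $j\ge1$. Put
$h=-\rho s$. For $g\in M_j(n)$ with $1\le j\le c-n$, we get
\[
(\rho+dh+h\partial_1)(g)=\rho(g)-\rho(\partial_1sg+\theta sg)-\rho(s\partial_1g)
=-\rho(\theta sg).
\]
The element $\theta sg$ is decomposable of degree $j-1$. So this is zero by
Lemma~\ref{count}.

Suppose now that $n=\ell$. An $\ell$-cycle cannot fix a tree with $\ell$ leaves and
at least two vertices. Indeed, it would preserve the partition of the leaves at
the root, and this partition is non-trivial. So these trees have stabilizers of
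order prime to $\ell$. Thus $\pi:\cO^+(\ell)\to\cC_\infty^+(\ell)$ is a
quasi-isomorphism between bounded below complexes of projective
$\Z_{(\ell)}[\Sigma_\ell]$-modules. Choose a homotopy inverse $\pi'$ and an
equivariant $\sigma$ with $1-\pi'\pi=\partial\sigma+\sigma\partial$.

Define $\psi:M(\ell)\to\cO(\ell)$ by $\psi(g)=g-\sigma\theta g$. If $g$ has level
$j\ge1$, then $\pi\theta g=0$, and so
\[
\partial\psi(g)=\partial_1g+\theta g-\partial\sigma\theta g
=\partial_1g+\sigma\partial\theta g=\psi(\partial_1g).
\]
If moreover $j\le c-n$, then $\rho\psi(g)=\rho(g)$ by Lemma~\ref{count}. By
hypothesis there is an equivariant $H$ on $\cO(\ell)$ with $\rho+dH+H\partial=0$ in
degrees $0$ to $c-n-1$. Then $h=H\psi$ solves (\ref{solve}).\QED

\pfof{Theorem~\ref{criterion}}
\emph{Sufficiency.} Put $c=2p-2$. Let $n<c$, and let $\ell$ divide $n$. Then
$n=\ell$, because $n<2\ell$. Moreover $c-\ell-1\le\ell-3$. By $(*)$,
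Theorem~\ref{structure} ii) and Theorem~\ref{gap} i), the hypothesis of
Lemma~\ref{step} holds.

Applying that lemma for $n=2,\dots,c-1$, we may assume that $\rho$ is
$(c,c)$-reduced. Then $m_{a,b}$ acts by zero for $a+b<c$. It also acts by zero for
$a+b\ge c$. Indeed, $V$ lives in degrees less than $cr$, whereas
$V^{\otimes(a+b)}$ lives in degrees at least $cr$.

So the HAH model $(\T V,D,\Delta)$ has the shuffle diagonal. Since $D$ commutes
with $\Delta$, it sends $V$ to primitive elements. Hence $(\mathbb LV,D)$ is a Lie
model.\smallskip

\emph{Necessity.} Let $X$ be a finite simply connected complex with a Lie model
$(\mathbb LW,D')$, and fix $\ell$. We extend scalars and take $R=\Z_{(\ell)}$, so
that the differential of $V$ vanishes modulo $\ell$. We may assume the same of the
linear part $D'_1$ of $D'$. For this, write $W=W'\oplus K\oplus D'_1K$ with
$D'_1W'\subset\ell W'$, and divide by the Lie ideal generated by $K$ and $D'K$.
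This induces a quasi-isomorphism of enveloping algebras.

For $n<\ell$, the hypothesis of Lemma~\ref{step} is empty. So we may assume that
$\rho$ is $(\ell+1,\ell)$-reduced. Then $m_{a,b}$ acts by zero for $a+b<\ell$, and
$\rho$ vanishes on $\cO^+(\ell)_0$. Now
$\cO(\ell)_0=\cO^+(\ell)_0\oplus M_1(\ell)$. By Theorem~\ref{structure} ii), it
therefore suffices to show that
\begin{equation}\label{want}
x^{\otimes\ell}m_{a,b}=0\quad\text{for $a+b=\ell$ and every linear form }
x:V_{2k}\to\F_\ell.
\end{equation}

From now on we work modulo $\ell$. Let $Q=\F_\ell[t]/(t^\ell)$, with $|t|=2k$ and
zero differential. Let $\varphi:\T V\to Q$ be the algebra map with
$\varphi(v)=x(v)t$. For $n<\ell$, the formula for $\partial m_{1,n-1}$ gives
$\delta_{1,n-1}m_n=0$, and hence $n\,x^{\otimes n}m_n=0$. So $\varphi$ is a DGA
morphism. Put $\Phi=(\varphi\otimes\varphi)\Delta$.

Let $g:\T W\to\T V$ be a HAH quasi-isomorphism. Both linear differentials vanish,
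so $g$ is an isomorphism. There is a homotopy $h$ between $\Phi g$ and the map
$\Phi'$ given by
\[
\Phi'(w)=\varphi g(w)\otimes1+1\otimes\varphi g(w),\qquad w\in W.
\]
We claim that $\Phi g=\Phi'$. Suppose that they agree below the degree of $w$. In
those degrees, $h$ is a derivation into a commutative algebra, so it kills
brackets. Since $D'w$ is a sum of brackets, $(\Phi g-\Phi')(w)=h(D'w)=0$. This
proves the claim.

As $Q$ is zero in degree $2k\ell$, it follows that $\Phi$ vanishes on
$g(W_{2k\ell})$. On generators $v$ of degree less than $2k\ell$, we have
$\Phi(v)=x(v)(t\otimes1+1\otimes t)$. Since $(t\otimes1+1\otimes t)^\ell=0$, the
map $\Phi$ also vanishes on the decomposables of degree $2k\ell$. So it vanishes
on $V_{2k\ell}$. But for $v\in V_{2k\ell}$,
\[
\Phi(v)=\sum_{a+b=\ell}x^{\otimes\ell}m_{a,b}(v)\;t^a\otimes t^b.
\]
This proves (\ref{want}).\QED

\pfof{Theorem~\ref{torsionfree}}
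Condition $(*)$ holds for degree reasons. Repeat the proof of sufficiency with
$r=1$ and $c=2p-1$. If $\ell$ divides $n<c$, we still have $n=\ell$. For $\ell>p$,
we still have $c-\ell-1\le\ell-3$. For $\ell=p$, we have $c-\ell-1=\ell-2$, and we
use Theorem~\ref{gap} ii).\QED

\section{The free loop space and commutative algebras}\label{free}

\begin{defin}
A \emph{commutative model} of $X$ over $R$ is a CDGA $A$, free of finite type with
$A^0=R$ and $A^1=0$, that has the following two properties.
\begin{itemize}
\item $A$ is weakly equivalent to $S^*(X;R)$ as a DGA.
\item For every commutative $R$-algebra $\Bbbk$, there is an isomorphism of graded
algebras $H^*(X^{S^1};\Bbbk)\cong HH_*(A\otimes\Bbbk)$. For $\Bbbk=\F_\ell$, it
commutes with the Bockstein.
\end{itemize}
\end{defin}

\begin{theor}\label{loops}
Let $X$ be a finite $r$-connected CW-complex, $r\ge1$. Assume one of the following:
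\begin{itemize}
\item[i)] $\dim X\le N(r,p)$;
\item[ii)] $\dim X\le2p-1$ and $H_2(X;\Z)$ has no $p$-torsion;
\item[iii)] $\dim X\le(2p-2)r$ and $X$ satisfies $(*)$.
\end{itemize}
Then $X$ has a Lie model $L$ over $R$, and the Chevalley--Eilenberg algebra
$\cC^*(L)$ is a commutative model of $X$.
\end{theor}

\pf We first check that i) implies iii). We have $N(r,p)\le(2p-2)r$. For odd
$r\ge3$, this is because the difference equals $(p-2)(r-1)-2$. If
$H^{2k+1}(X;\F_\ell)\ne0$, then $2k\ge2\lceil r/2\rceil$. Hence
\[
2k\ell+1>2\lceil r/2\rceil p\ge N(r,p),
\]
and $(*)$ holds. So in all three cases $L$ exists, by Theorem~\ref{criterion} or
Theorem~\ref{torsionfree}.

The rest is Menichi's argument, and it applies to any Lie model. For every
$\Bbbk$, the algebra $UL\otimes\Bbbk$ is a HAH model of $X$ over $\Bbbk$.
By~\cite[Theorem 4.6 and Lemma 8.3]{Menichi}, there are isomorphisms of graded
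algebras
\[
H^*(X^{S^1};\Bbbk)\cong HH^*(UL\otimes\Bbbk)\cong HH_*(\cC^*(L)\otimes\Bbbk).
\]
They are obtained by applying $\Hom(-,\Bbbk)$ to quasi-isomorphisms between free
chain complexes over $R$. So they commute with Bocksteins.

Finally, $\cC^*(L)$ is dual to a coalgebra quasi-isomorphic to the bar
construction of $UL$~\cite{Halperin}. The bar construction of $S_*(\Omega X)$ is
weakly equivalent to $S_*(X)$ as a coalgebra~\cite{FHT}. Hence $\cC^*(L)$ is weakly
equivalent to $S^*(X;R)$.\QED

\begin{rem}
Case iii) improves on~\cite{Menichi} for even $r$ as well. For example, it applies
to every finite $r$-connected complex of dimension at most $(2p-2)r$ whose cells
all have even dimension.
\end{rem}

\section{The bounds are optimal}\label{examples}

\begin{theor}\label{sharp}
Let $p$ be an odd prime. There are finite complexes of each of the following kinds
that have no commutative model over $R$, and hence no Lie model:
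\begin{itemize}
\item[i)] $r$-connected of dimension $N(r,p)+1$, for each $r\ge2$;
\item[ii)] simply connected of dimension $2p$, with torsion-free homology;
\item[iii)] simply connected of dimension $2p-1=N(1,p)+1$.
\end{itemize}
In i) and ii), the graded algebra $H^*(X^{S^1};\F_p)$ is not isomorphic to
$HH_*(A)$ for any augmented CDGA $A$ over $\F_p$ with the same Betti numbers as
$X$.
\end{theor}

The complexes in ii) and iii) satisfy $(*)$ for degree reasons. So for $r=1$ the
range of Theorem~\ref{criterion} cannot be enlarged either.

For i) and ii) we use the classical obstruction given by $p$-th powers;
compare~\cite{Anick,Menichi2}.

\begin{lem}\label{powers}
Let $A$ be an augmented CDGA over $\F_p$ and $m$ an even integer. If $H^m(A)=0$ or
$H^{mp}(A)=0$, then every class of upper degree $m$ in $HH_*(A)$ has zero $p$-th
power.
\end{lem}

\pf The complex $\C(A)$ is the direct sum of $A$ and of the ideal
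$A\otimes\T^+(s\overline A)$. The $p$-th shuffle power of a non-empty word of even
degree is divisible by $p!$, and odd elements have square zero. So the even
elements of this ideal have zero $p$-th power. The $p$-th power of an even class
is therefore that of its component in $H(A)$.\QED

\pfof{Theorem~\ref{sharp} i) and ii)}
Cohomology has coefficients in $\F_p$.

i) Put $2k=2\lceil r/2\rceil$. Let $Y$ be the $2kp$-skeleton of a model of
$K(\Z,2k)$ of finite type. The fundamental class $y\in H^{2k}(Y)$ satisfies
$y^p\ne0$. The suspension $X=\Sigma Y$ is $2k$-connected, of dimension
$2kp+1=N(r,p)+1$.

Pull back the suspension of $y$ along the evaluation $S^1\times X^{S^1}\to X$ and
integrate over the circle. We get a class $\alpha\in H^{2k}(X^{S^1})$. Its
restriction along $Y\to\Omega\Sigma Y\to X^{S^1}$ is $\pm y$. So $\alpha^p\ne0$,
although $H^{2k}(X)=0$. Now apply Lemma~\ref{powers}.

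ii) Let $\mathit{Fl}=SU(p+1)/T$ be the flag manifold, and let $X_0$ be the
$2p$-skeleton of its Schubert decomposition. We have
$\Omega\mathit{Fl}\simeq\Omega SU(p+1)\times T$. The standard map
$\mathbb{CP}^p\to\Omega SU(p+1)$ is an isomorphism on $H^2$. So
$H^2(\Omega\mathit{Fl})$ contains a class with non-zero $p$-th power.

All cells of $\mathit{Fl}$ have even dimension, so the map
$\Omega X_0\to\Omega\mathit{Fl}$ is $2p$-connected. It is therefore injective on
$H^{2p}$. Hence there is $y\in H^2(\Omega X_0)$ with $y^p\ne0$.

Put $X=X_0\vee X_0$. The free product $K=\T V'\sqcup\T V''$ of two copies of an
Adams--Hilton model of $X_0$ over $\F_p$ is an Adams--Hilton model of
$X$~\cite{AH}. Give it the structure of a HAH model. The complex $K/[K,K]$ is
spanned by cyclic words. Those made of exactly one block of letters from $V'$ and
one block from $V''$ span a direct summand isomorphic to $\T^+V'\otimes\T^+V''$.
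Represent $y$ by a cocycle on each factor. The composite
\[
\C(K)\longrightarrow K/[K,K]\longrightarrow\T^+V'\otimes\T^+V''
\xrightarrow{\,y\otimes y\,}\F_p
\]
defines a class $\alpha\in HH^4(K)$.

The inclusion $K\to\C(K)$ commutes with the diagonals, so it induces a ring map
$HH^*(K)\to H^*(\Omega X)$. Follow it by the ring map induced by the loop
multiplication $\Omega X_0\times\Omega X_0\to\Omega X$. The image of $\alpha$ is
$y\times y$, so $\alpha^p\ne0$. Since $HH^*(K)\cong H^*(X^{S^1})$ as algebras and
$H^{4p}(X)=0$, Lemma~\ref{powers} applies again.\QED

For iii) we need another obstruction. It is a relation valid in the cohomology of
every space, and it is a twisted form of Kraines' formula for the $p$-fold Massey
power of a class of degree one~\cite{Kraines}. Let $\F=\F_{p^2}$. On
$H^*(Y;\F)=H^*(Y;\F_p)\otimes\F$, write $\beta$ for the $\F$-linear Bockstein and
$\phi$ for the Frobenius of the coefficients.

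\begin{lem}\label{identity}
Let $Y$ be a path connected space. If $u,v\in H^2(Y;\F)$ and $e,e'\in H^1(Y;\F)$
satisfy $ue+ve'=0$, then $e'\,u^{p-2}\,\beta\phi(e)$ is a multiple of $e$.
\end{lem}

\pf Put $m=p-2$, and regard $e$ and $e'$ as homomorphisms $\pi_1(Y)\to\F$. Let
$\Pi_j$ be the local system of polynomials of degree at most $j$ in two variables
$s,t$. A loop $\gamma$ acts on it by the translation
$(s,t)\mapsto(s+e(\gamma),t+e'(\gamma))$. Let $\Pi^s_j\subset\Pi_j$ consist of the
polynomials in $s$ alone.\smallskip

\emph{Step 1.} We construct a class in $H^{2m+1}(Y;\Pi^s_m)$ whose coefficient of
$s^m$ is $\pm e'u^m$.

The connecting map of $0\to\F\to\Pi_1\to\F^2\to0$ sends $(u,v)$ to
$\pm(ue+ve')=0$. So $us+vt$ is the linear part of a class $z\in H^2(Y;\Pi_1)$. The
coefficient of $s^m$ in $z^m\in H^{2m}(Y;\Pi_m)$ is $u^m$.

Let $\Pi'\subset\Pi_{m+1}$ consist of the polynomials with no term in $s^{m+1}$.
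Since $m+1<p$, we have an exact sequence
\[
0\longrightarrow\Pi^s_m\longrightarrow\Pi'\xrightarrow{\;\partial/\partial t\;}
\Pi_m\longrightarrow0.
\]
Taking the coefficients of $s^m$ and $s^mt$ maps it to the extension of $\F$ by
$\F$ with class $e'$. So the image of $z^m$ under the connecting map is the
required class.\smallskip

\emph{Step 2.} We show that if $\alpha_0$ is the coefficient of $s^m$ in a class of
$H^*(Y;\Pi_m^s)$, then $\beta\phi(e)\,\alpha_0$ is a multiple of $e$.

Replace $Y$ by a simplicial set with one vertex, so that $e$ is a function on
edges. Consider the cochain
\[
\mathbf e=\sum_{i=1}^{p-1}\frac{e^i}{i!}\,\tau^i
\quad\text{with values in }\F[\tau]/(\tau^{p+1}),
\]
where the powers of $e$ are taken pointwise. Put $\nabla=\delta+\mathbf e\cup-$.
Then $\delta\mathbf e+\mathbf e\cup\mathbf e=\omega\tau^p$. On a $2$-simplex whose
first and second edges have values $a$ and $b$ under $e$, the cocycle $\omega$
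equals
\[
\sum_{0<i<p}\frac{a^ib^{p-i}}{i!\,(p-i)!}.
\]
Lift $a$ and $b$ to the Witt vectors of length two. Then
$\tilde a^p+\tilde b^p-(\tilde a+\tilde b)^p=p\,\omega$, since $(p-1)!\equiv-1$
modulo $p$. So $\omega$ represents $\beta\phi(e)$.

Letting $\tau$ act as $\partial/\partial s$ identifies $\Pi^s_m$ with
$\F[\tau]/(\tau^{p-1})$, and the twisted coboundary with $\nabla$. Our class is
thus represented by a cochain $\alpha=\alpha_0+\dots+\alpha_m\tau^m$ with
\[
\nabla\alpha=w\,\tau^{p-1}+y\,\tau^p\pmod{\tau^{p+1}}
\]
for some cochains $w$ and $y$. Apply $\nabla$ again and use
$\nabla^2\alpha=(\omega\cup\alpha_0)\tau^p$. We get $\delta w=0$ and
$\delta y+e\cup w=\omega\cup\alpha_0$, as required.\QED

\pfof{Theorem~\ref{sharp} iii)}
Let $\varepsilon\in\F_p$ be a non-square, and let $u_1,u_2$ be the fundamental
classes of $K((\Z/p)^2,2)$. Let $X'$ be the homotopy fibre of
\[
u_1^2-\varepsilon u_2^2:K((\Z/p)^2,2)\longrightarrow K(\Z/p,4).
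\]
Let $X$ be the $(2p-1)$-skeleton of a model of $X'$ of finite type.

In cohomology with coefficients in $\F$, put
\[
u=u_1+\sqrt\varepsilon\,u_2,\quad v=u_1-\sqrt\varepsilon\,u_2,\quad
b=\beta u,\quad b'=\beta v.
\]
Then $\phi(v)=u$. By the Serre spectral sequence, $u,v$ is a basis of $H^2(X;\F)$
and $b,b'$ is a basis of $H^3(X;\F)$. It also shows that the kernel of
$S^2H^2\to H^4$ is spanned by $uv$, and that the kernel of
$H^2\otimes H^3\to H^5$ is spanned by $bv+ub'$.

Suppose that $X$ has a commutative model $A$. Then $H(A\otimes\F_p)$ is isomorphic
to $H^*(X;\F_p)$ as an algebra with Bockstein, and we identify the two. Let
$\Lambda W$ be a minimal Sullivan model of $A\otimes\F$. As graded vector spaces,
\[
\Gamma(sW)\cong\mathrm{Tor}^{\Lambda W}(\F,\F)\cong H^*(\Omega X;\F),
\]
where $\Gamma$ is the free divided powers algebra; see~\cite{Halperin}
and~\cite[\S8]{Menichi}.

In degrees at most $2p-3$, the cohomology of $\Omega X$ is that of
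$\Omega X'\simeq K((\Z/p)^2,1)\times K(\Z/p,2)$. Comparing Poincar\'e series, we
see that $W^2$, $W^3$ and $W^4$ have dimensions $2$, $3$ and $1$, and that $W^n=0$
for $5\le n\le2p-2$. So $W^{\le2p-2}$ has a basis $u,v,b,b',z,z'$ with $dz=uv$. The
element $dz'$ is a cocycle in $W^2\cdot W^3$, so it does not involve $z$. Being
exact, it is a multiple of $bv+ub'$.

Consider the algebra with zero differential
\[
A_0=\bigl(\F[u]\otimes\Lambda(b)\bigr)/(u^p,\;u^{p-1}b).
\]
It vanishes in degrees at least $2p$. By the description of $W$, there is a CDGA
morphism $\Lambda W\to A_0$ that fixes $u$ and $b$ and kills $v$, $b'$, $z$, $z'$
and $W^{\ge2p-1}$. It induces a ring map
\[
\lambda:HH_*(A\otimes\F)\longrightarrow HH_*(A_0).
\]

For a cocycle $y$ of positive degree, let $B(y)$ be the Hochschild class of
$1[sy]$. The map $B$ is defined over $R$, so it commutes with $\phi$ and, up to
sign, with $\beta$. The boundary of $1[su|sv]$ shows that
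$uB(v)+vB(u)=B(uv)=0$.

Since $A$ is a commutative model, Lemma~\ref{identity} for $Y=X^{S^1}$ holds in
$HH_*(A\otimes\F)$. Take $e=B(v)$ and $e'=B(u)$. Then $\beta\phi(e)=\pm B(b)$. So
$u^{p-2}B(u)B(b)$ is a multiple of $B(v)$, and is therefore killed by $\lambda$.

On the other hand, the formula $a[sy|sy']\mapsto a\,dy\,dy'$ maps the part of
$HH_*(A_0)$ of wordlength two to the K\"ahler $2$-forms of $A_0$. It sends
$u^{p-2}B(u)B(b)$ to $\pm2u^{p-2}du\,db$. The relations $u^p$ and $u^{p-1}b$ and
their differentials all lie in the ideal generated by $u^{p-1}$ and $b$. So the
$2$-forms map onto $\F[u]/(u^{p-1})\,du\,db$, where $u^{p-2}du\,db\ne0$. This is a
contradiction.\QED

\begin{thebibliography}{99}

\bibitem{AH} J. F. Adams and P. J. Hilton, On the chain algebra of a loop space,
\emph{Comment. Math. Helv.} 30 (1956), 305--330.

\bibitem{Anick} D. J. Anick, Hopf algebras up to homotopy,
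\emph{J. Amer. Math. Soc.} 2 (1989), 417--453.

\bibitem{Baues} H.-J. Baues, The double bar and cobar constructions,
\emph{Compositio Math.} 43 (1981), 331--341.

\bibitem{BF} C. Berger and B. Fresse, Combinatorial operad actions on cochains,
\emph{Math. Proc. Cambridge Philos. Soc.} 137 (2004), 135--174.

\bibitem{BM} C. Berger and I. Moerdijk, Axiomatic homotopy theory for operads,
\emph{Comment. Math. Helv.} 78 (2003), 805--831.

\bibitem{BuFi} D. Burghelea and Z. Fiedorowicz, Cyclic homology and algebraic
$K$-theory of spaces II, \emph{Topology} 25 (1986), 303--317.

\bibitem{CT} D. Chataur and J.-C. Thomas, Operadic Hochschild chain complex and
free loop spaces, arXiv:math/0211415.

\bibitem{FHT} Y. F\'elix, S. Halperin and J.-C. Thomas, Differential graded
algebras in topology, in \emph{Handbook of algebraic topology}, North-Holland,
1995, 829--865.

\bibitem{FC} O. Flynn-Connolly, An obstruction theory for strictly commutative
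algebras in positive characteristic, arXiv:2404.16681.

\bibitem{Franz} M. Franz, Szczarba's twisting cochain is comultiplicative,
arXiv:2008.08943.

\bibitem{Fresse1} B. Fresse, Koszul duality of operads and homology of partition
posets, \emph{Contemp. Math.} 346 (2004), 115--215.

\bibitem{Fresse2} B. Fresse, Operadic cobar constructions, cylinder objects and
homotopy morphisms of algebras over operads, \emph{Contemp. Math.} 504 (2009),
125--188.

\bibitem{Goodwillie} T. G. Goodwillie, Cyclic homology, derivations, and the free
loopspace, \emph{Topology} 24 (1985), 187--215.

\bibitem{Halperin} S. Halperin, Universal enveloping algebras and loop space
homology, \emph{J. Pure Appl. Algebra} 83 (1992), 237--282.

\bibitem{Kraines} D. Kraines, Massey higher products,
\emph{Trans. Amer. Math. Soc.} 124 (1966), 431--449.

\bibitem{May} J. P. May, A general algebraic approach to Steenrod operations,
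Lecture Notes in Math. 168, Springer, 1970, 153--231.

\bibitem{MS} J. E. McClure and J. H. Smith, Multivariable cochain operations and
little $n$-cubes, \emph{J. Amer. Math. Soc.} 16 (2003), 681--704.

\bibitem{Menichi} L. Menichi, The cohomology ring of free loop spaces,
\emph{Homology Homotopy Appl.} 3 (2001), 193--224. Statement numbers refer to
arXiv:math/0009168.

\bibitem{Menichi2} L. Menichi, $P$-th powers in mod $p$ cohomology of fibers,
arXiv:math/0101221.

\bibitem{NT} B. Ndombol and J.-C. Thomas, On the cohomology algebra of free loop
spaces, \emph{Topology} 41 (2002), 85--106.

\bibitem{Reutenauer} C. Reutenauer, \emph{Free Lie algebras}, Oxford University
Press, 1993.

\bibitem{Scott} J. Scott, Hopf algebras up to homotopy and the Bockstein spectral
sequence, \emph{Algebr. Geom. Topol.} 5 (2005), 119--128.

\bibitem{SV} M. Vigu\'e-Poirrier and D. Sullivan, The homology theory of the closed
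geodesic problem, \emph{J. Differential Geom.} 11 (1976), 633--644.

\bibitem{Young} J. Young, Brace bar-cobar duality, arXiv:1309.2820.

\end{thebibliography}
\end{document}
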